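\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Mat}{M}
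\DeclareMathOperator{\tr}{tr}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bG{\mathbf{G}}
\newcommand\bB{\mathbf{B}}
\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\fm{\mathfrak{m}}

\title[The Steinberg representation of a Moufang building]{The Steinberg representation of an infinite Moufang building is irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an infinite irreducible Moufang spherical building of rank at least two, we show that the Steinberg representation is irreducible over every field. This extends a theorem of Putman and Snowden from reductive groups to split BN-pairs, and we show that it fails for non-split ones. We also prove that over an algebraically closed field, a subgroup of a reductive group acts irreducibly on the Steinberg representation if and only if it contains the derived group.
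\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be a thick spherical building and let $\F$ be a field. The top homology of $\Delta$ is the Steinberg representation $\St(\Delta;\F)$ of any group acting on $\Delta$. For a finite group with a BN-pair, it is irreducible in characteristic $0$ by a theorem of Curtis. Putman and Snowden \cite{PS} proved that it is irreducible in every characteristic for a reductive group over an infinite field. In this paper we find how far their theorem extends towards the generality of Curtis's. For infinite irreducible buildings of rank at least two, it holds for every split BN-pair, and it can fail without the splitting. Over an algebraically closed field, we also find all the subgroups of a reductive group for which it holds.

\subsection{Background}

We first fix the terminology, for which our reference is \cite{AB}, and describe what was known.

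\subsubsection{Steinberg representation}
Let $\Delta$ have rank $r$ and Weyl group $W$, and put $\St(\Delta;\F)=\widetilde{\mathrm H}_{r-1}(\Delta;\F)$. We view its elements as \emph{cycles}: finitely supported $\F$-valued functions on the chambers whose sum over the chambers containing any given panel is zero. Each apartment $\Sigma$ supports a cycle $[\Sigma]$ with values $\pm1$ on its $|W|$ chambers, and every cycle supported on $\Sigma$ is a multiple of $[\Sigma]$. By the Solomon--Tits theorem \cite[Theorem 4.73]{AB}, the classes of the apartments containing a fixed chamber form a basis. When $\Delta$ is the Tits building of a connected reductive group $\bG$ over a field $k$, we also write $\St(\bG;\F)$.

\subsubsection{Moufang buildings}
Suppose $\Delta$ is irreducible and $r\ge2$. A \emph{root} $\alpha$ is a half-apartment. Its \emph{root group} $U_\alpha$ consists of the automorphisms that fix every chamber having a panel in $\alpha$ but not in the boundary of $\alpha$. The building is \emph{Moufang} if each $U_\alpha$ is transitive on the apartments containing $\alpha$. This is automatic when $r\ge3$ \cite{Tits77}. The root groups then generate the \emph{little projective group} $G^+$.

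Many Moufang buildings do not come from reductive groups. Examples are the projective and polar spaces over division rings of infinite dimension over their centers, the polar spaces of forms with infinite-dimensional anisotropic part, the buildings of mixed type in characteristics $2$ and $3$, the quadrangles of type $F_4$, and the Ree--Tits octagons.

\subsubsection{BN-pairs}
An action on $\Delta$ is \emph{strongly transitive} if it is transitive on the pairs $(\Sigma,C)$ consisting of an apartment and one of its chambers. Such actions are the ones that arise from BN-pairs. A BN-pair is \emph{split} if $B=U(B\cap N)$ for a nilpotent normal subgroup $U$ of $B$. If a split BN-pair has a finite irreducible Weyl group of rank at least $2$, then its building is Moufang and the group induced on the building contains $G^+$. This is due to De Medts, Haot, Tent, and Van Maldeghem \cite{TV,Tent,DHTV}.

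\subsubsection{Earlier work}
For a finite group $G$ of Lie type, Steinberg \cite{Steinberg} showed that the representation is irreducible exactly when $[G:B]\neq0$ in $\F$. Curtis \cite{Curtis} treated all finite groups with a BN-pair in characteristic $0$. Xi \cite{Xi} and Yang \cite{Yang} proved irreducibility for reductive groups over $\overline{\F}_p$, and Putman--Snowden \cite{PS} did so over all infinite fields. Building on \cite{PS} and on work with Chen \cite{CD}, Dong \cite{Dong} found the composition factors of the permutation module on chambers over an algebraically closed field. Outside algebraic groups, the closest result we know is that of Bezrukavnikov--Rovinsky \cite{BR}, which includes the case of $\GL_2$ over an infinite division ring.

\subsection{Main theorems}

Our first theorem covers all the buildings listed above.

\begin{maintheorem}\label{thm:moufang}
Let $\Delta$ be an infinite irreducible Moufang spherical building of rank at least $2$ and let $\F$ be any field. Then $\St(\Delta;\F)$ is an irreducible representation of the little projective group $G^+$.
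\end{maintheorem}

In particular, this applies to every infinite thick irreducible spherical building of rank at least $3$. With the results on split BN-pairs just quoted, it gives the following.

\begin{corollary}\label{cor:split}
Let $\Gamma$ be a group with a split BN-pair whose Weyl group is finite and irreducible of rank at least $2$. If $[\Gamma:B]$ is infinite, then the Steinberg representation of $\Gamma$ is irreducible over every field.
\end{corollary}

Curtis's theorem needs no splitting. For infinite groups the splitting cannot be dropped, in any Lie type or any characteristic of $\F$.

\begin{maintheorem}\label{thm:nonsplit}
Let $\Delta$ be the Tits building of a nontrivial connected semisimple group over $\bbC$. There is a free group $\Gamma$ acting strongly transitively on $\Delta$ such that $\St(\Delta;\F)$ is a reducible representation of $\Gamma$ for every field $\F$.
\end{maintheorem}

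The action in Theorem \ref{thm:nonsplit} involves field automorphisms. Our third theorem concerns subgroups of $\bG(k)$ itself. Let $\bG(k)^+$ be the subgroup generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. For $k$ algebraically closed, this is the derived group of $\bG(k)$.

\begin{maintheorem}\label{thm:subgroups}
Let $\bG$ be a connected reductive group over an infinite field $k$, let $\F$ be any field, and let $\Gamma$ be any subgroup of the abstract group $\bG(k)$.
\begin{enumerate}
\item If $\Gamma\supset\bG(k)^+$, then $\Gamma$ acts irreducibly on $\St(\bG;\F)$.
\item If $k$ is algebraically closed and $\Gamma$ acts irreducibly on $\St(\bG;\F)$, then $\Gamma\supset\bG(k)^+$.
\end{enumerate}
\end{maintheorem}

The case $\Gamma=\bG(k)$ of (a) is the main theorem of \cite{PS}. All of (a) could be obtained by the methods of that paper, and we give a shorter proof. The new assertion is (b).

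\begin{remark}
Corollary \ref{cor:split} is false in rank $1$. The $2$-transitive action of $\Q\rtimes\Q^\times$ on $\Q$ gives a split BN-pair, and $\sum c_i[a_i]\mapsto\sum c_ia_i$ maps its Steinberg representation over $\Q$ onto a one-dimensional representation. See \S\ref{sec:rankone} for some non-algebraic groups of rank $1$ where irreducibility does hold.
\end{remark}

\begin{remark}
We leave two questions open. We do not determine which split BN-pairs of rank $1$ have an irreducible Steinberg representation, and we do not know whether Theorem \ref{thm:subgroups}(b) holds over every infinite field.
\end{remark}

\subsection{Outline of proof of Theorem \ref{thm:moufang}}

Following \cite{PS}, we reduce to a statement about ideals in a group ring. Let $\epsilon\colon\F[U]\to\F$ denote the augmentation.

\begin{definition}
Let $H$ act on a group $U$ by automorphisms. We call $U$ \emph{$H$-rigid} over $\F$ if the only $H$-stable left ideal $I\subset\F[U]$ with $\epsilon(I)\ne0$ is $\F[U]$.
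\end{definition}

We need rigidity when $U$ is generated by the positive root groups and $H$ is the pointwise stabilizer of an apartment. In \cite{PS} it is deduced from a contracting algebraic action of the multiplicative group, using P.~Hall's theorem on residual finiteness and the Chevalley--Warning theorem. We replace these with one statement about abstract groups.

\begin{definition}
An action $v\mapsto{}^av$ of a group $A$ by automorphisms of a group $V$ is \emph{unipotent} if there are subgroups $1=V_0\subset\cdots\subset V_c=V$ such that $v^{-1}\cdot{}^av\in V_{j-1}$ for all $1\le j\le c$, $v\in V_j$, and $a\in A$.
\end{definition}

\begin{maintheorem}\label{thm:unipotent}
Let $A$ be an infinite group acting unipotently on a group $V$, and let $M$ be a $\Z[V]$-module. Let $v_1,\dots,v_n\in V$ and $m_1,\dots,m_n\in M$. If
\[f(a)={}^av_1\cdot m_1+\cdots+{}^av_n\cdot m_n\]
vanishes for all but finitely many $a\in A$, then it vanishes for all $a\in A$.
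\end{maintheorem}

In a Moufang building, the commutator relations say that a root group $A$ acts unipotently on a product $V$ of other root groups. Conjugation by the elements $a\neq1$ of $A$ reproduces part of the action of $H$ on a neighboring root group, while $a=1$ corresponds to the augmentation. Theorem \ref{thm:unipotent} therefore shows that every root group is rigid. In positive characteristic, rigidity passes to extensions, and hence to $U$. In characteristic $0$, the classification of Moufang buildings lets us apply Theorem \ref{thm:unipotent} to all of $U$ at once.

\subsection{Special case of Theorem \ref{thm:unipotent}}

Here is the case needed for $\GL_2(k)$. Let $M$ be a module for the additive group of an infinite field $k$, write $[\lambda]$ for the action of $\lambda\in k$, and let $f(t)=\sum_{i=1}^n[t\lambda_i]m_i$. For $b\in k$, we have
\[f(t)-[-b\lambda_1]f(t+b)=\sum_{i=2}^n[t\lambda_i]\bigl(m_i-[b\lambda_i-b\lambda_1]m_i\bigr).\]
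This is a function of the same form with one term fewer. If $f$ is nonzero and finitely supported, then so is the new function, provided that $b$ moves the support of $f$ off itself. After $n$ steps we have a contradiction.

Similar alternating sums appear in \cite{BR}. In general, removing one term can double the number of other terms. The induction that deals with this is modeled on the PET induction of Bergelson \cite{Bergelson} and its nilpotent version due to Leibman \cite{Leibman}.

\subsection{Outline}
Section \ref{sec:buildings} has the reduction to rigidity, and \S\ref{sec:unipotent} proves Theorem \ref{thm:unipotent}. Theorems \ref{thm:moufang} and \ref{thm:subgroups}(a) are proved in \S\ref{sec:poly}--\S\ref{sec:charp}. The last two sections prove Theorems \ref{thm:nonsplit} and \ref{thm:subgroups}(b), and can be read independently of the others.

\subsection{Conventions}
Buildings are thick and spherical, and actions on them preserve types. The coefficient field $\F$ is arbitrary unless we say otherwise.

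\section{Buildings and rigidity}\label{sec:buildings}

This section explains why rigidity suffices and lists the facts about Moufang buildings that we use.

\subsection{Rigidity implies irreducibility}

The following is the reduction of \cite[\S2]{PS}, stated for an arbitrary building.

\begin{proposition}\label{prop:reduce}
Let $\Gamma$ act on a building $\Delta$, transitively on chambers, and let $C$ be a chamber of an apartment $\Sigma$. Let $U\subset\Gamma$ be a subgroup that fixes $C$ and is transitive on the apartments containing $C$. Let $H\subset\Gamma$ be a subgroup that fixes $\Sigma$ pointwise and normalizes $U$. If $U$ is $H$-rigid over $\F$, then $\Gamma$ acts irreducibly on $\St(\Delta;\F)$.
\end{proposition}

\begin{proof}
Normalize $[\Sigma]$ to have value $1$ at $C$. By the Solomon--Tits theorem, $\St(\Delta;\F)=\F[U][\Sigma]$. The value of $\xi[\Sigma]$ at $C$ is $\epsilon(\xi)$. Given a nonzero subrepresentation $N$, let $I=\{\xi\in\F[U]:\xi[\Sigma]\in N\}$. This is an $H$-stable left ideal. By transitivity, some element of $N$ is nonzero at $C$, so $\epsilon(I)\ne0$. Hence $I=\F[U]$ and $N=\St(\Delta;\F)$.
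\end{proof}

\subsection{Root groups}

Let $\Delta$ be an irreducible Moufang building of rank at least $2$, and fix a chamber $C$ in an apartment $\Sigma$. The group $G^+$ is strongly transitive, and the following hold \cite[Chapter 7]{AB}.

\begin{enumerate}[(M1)]
\item Let $\alpha_1,\dots,\alpha_\ell$ be the roots of $\Sigma$ containing $C$, in the order in which a minimal gallery from $C$ to the opposite chamber leaves them. Write $U_i=U_{\alpha_i}$ and $U_{[i,j]}=U_i\cdots U_j$, an empty product being trivial. Each $U_{[i,j]}$ is a group whose elements factor uniquely in this way, and
\[[U_i,U_j]\subset U_{[i+1,j-1]}\qquad(i<j).\]
The group $U=U_{[1,\ell]}$ is simply transitive on the apartments containing $C$.
\item For each root $\alpha$ of $\Sigma$ and each $1\ne t\in U_\alpha$, there is an element $\mu(t)\in U_{-\alpha}\,t\,U_{-\alpha}$ that stabilizes $\Sigma$ and induces the reflection $s_\alpha$ on it. It conjugates $U_\beta$ to $U_{s_\alpha\beta}$ for every root $\beta$.
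\end{enumerate}

\subsection{Classification}

We need the following coarse form of the classification in \cite{Tits74} and \cite[Chapters 16, 17, 40, and 41]{TW}.

\begin{theorem}[Tits, Tits--Weiss]\label{thm:classification}
An irreducible Moufang building $\Delta$ of rank at least $2$ satisfies at least one of the following.
\begin{enumerate}
\item For some prime $p$, all root groups are nilpotent $p$-groups.
\item $\Delta$ is the Tits building of a simple algebraic group over a field of characteristic $0$.
\item For some division ring $D$ of characteristic $0$, the building $\Delta$ is the flag complex of the proper nonzero subspaces of a finite-dimensional $D$-vector space, or of the nonzero totally isotropic subspaces for a nondegenerate hermitian or skew-hermitian form of finite Witt index on a $D$-vector space of any dimension.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, the root groups are the usual groups of unipotent transformations.
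\end{theorem}

Symmetric and alternating bilinear forms are included in (c).

\section{Unipotent actions}\label{sec:unipotent}

This section proves Theorem \ref{thm:unipotent}. Let $A$, $V$, and $M$ be as in that theorem, and fix a chain $1=V_0\subset\cdots\subset V_c=V$ as in the definition of a unipotent action.

\subsection{Moves}

An element $\xi=\sum_{w\in V}w\otimes m_w$ of $\Z[V]\otimes M$ has finite support $\{w:m_w\neq0\}$. It defines a function
\[f_\xi\colon A\to M,\qquad f_\xi(a)=\sum_w{}^aw\cdot m_w.\]
Call $\xi$ \emph{bad} if $f_\xi$ is nonzero and finitely supported. We must show that no element is bad.

For $v\in V$ and $b\in A$, let $g_{v,b}$ be the permutation $w\mapsto v\cdot{}^b(v^{-1}w)$ of $V$. It acts on $\Z[V]\otimes M$ through the first factor, and
\begin{equation}\label{eq:move}
f_{g_{v,b}\xi}(a)={}^av\cdot({}^{ab}v)^{-1}\cdot f_\xi(ab).
\end{equation}

\begin{lemma}\label{lem:move}
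If $\xi$ is bad and $v\in V$, then $\xi-g_{v,b}\xi$ is bad for some $b\in A$.
\end{lemma}

\begin{proof}
Let $P\subset A$ be the support of $f_\xi$. By \eqref{eq:move}, the support of $f_{g_{v,b}\xi}$ is $Pb^{-1}$. Since $A$ is infinite, we can take $b\notin P^{-1}P$. The two supports are then disjoint.
\end{proof}

We call the passage from a bad $\xi$ to a bad $\xi-g_{v,b}\xi$ a \emph{move at $v$}.

\subsection{Clearing a coset}

\begin{lemma}\label{lem:clear}
Let $X$ be a left coset of $V_j$ in $V$ and let $\xi$ be bad. Some finite sequence of moves at points of $X$ turns $\xi$ into a bad element whose support misses $X$.
\end{lemma}

\begin{proof}
We induct on $j$. If $j=0$, then $X=\{v\}$. Since $g_{v,b}$ is a permutation fixing $v$, one move at $v$ suffices.

Let $j>0$, and divide $X$ into left cosets of $V_{j-1}$, which we call cells. For $v\in X$ and $y\in V_j$, we have
\[g_{v,b}(vy)=v\cdot{}^by\in vyV_{j-1}.\]
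The same holds for the inverse $g_{v,b^{-1}}$, so $g_{v,b}$ maps each cell onto itself. Thus a cell that misses the support of $\xi$ continues to miss it after any move at a point of $X$. Only finitely many cells meet the support of $\xi$, and by induction we can clear them one after another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
If there were a bad element, then Lemma \ref{lem:clear} with $X=V$ would show that $0$ is bad. But $f_0=0$.
\end{proof}

\section{Rigidity I: polynomial contractions}\label{sec:poly}

In this section we prove Theorem \ref{thm:subgroups}(a) and the characteristic $0$ cases of Theorem \ref{thm:moufang}.

\subsection{A criterion}

A map $p$ between abelian groups is \emph{polynomial of degree at most $d$} if it is killed by every composite of $d+1$ difference operators $p(t)\mapsto p(t+a)-p(t)$. Degree at most $-1$ means that $p=0$. For maps into a ring, the degree of a product is at most the sum of the degrees.

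\begin{proposition}\label{prop:poly}
Let $E$ be a nonunital ring with $E^{c+1}=0$, let $U$ be a subgroup of $1+E$, and let $H$ act on $U$. Let $A$ be an infinite abelian group, and let $h_t\in H$ be given for each nonzero $t\in A$. Suppose that for each $u\in U$ there is a polynomial map $p_u\colon A\to E$ with
\[p_u(0)=0\qquad\text{and}\qquad h_t(u)=1+p_u(t)\quad\text{for }t\ne0.\]
Then $U$ is $H$-rigid over every field.
\end{proposition}

\begin{proof}
Let $I$ be an $H$-stable left ideal containing an element $\sum_ic_iu_i$ with $\sum_i c_i\neq0$. Choose $d\ge0$ bounding the degrees of the $p_{u_i}$. Let $\cE$ be the nonunital ring of maps $A\to E$ generated by those of degree at most $d$. It is nilpotent and stable under translation, and its elements have degree at most $cd$. Let $V$ be the subgroup of $1+\cE$ consisting of the maps with values in $U$. The group $A$ acts on $V$ by $({}^av)(t)=v(t+a)$.

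This action is unipotent. Indeed, let $J_{j,e}$ consist of the $p\in\cE$ that take values in $E^j$ and have degree at most $e$ modulo $E^{j+1}$. These are ideals of $\cE$, and they form a chain
\[\cE=J_{1,cd}\supset\cdots\supset J_{1,-1}=J_{2,cd}\supset\cdots\supset J_{c,-1}=0.\]
If $v\in1+J_{j,e}$ with $e\ge0$, then $v^{-1}\cdot{}^av=1+v^{-1}({}^av-v)$ lies in $1+J_{j,e-1}$. The groups $V\cap(1+J_{j,e})$ therefore form the required chain.

Let $V$ act on $M=\F[U]/I$ through $v\mapsto v(0)$. Put $v_i=1+p_{u_i}\in V$, and let $m_i$ be the class of the scalar $c_i$. For $a\ne0$, the element $\sum_i{}^av_i\cdot m_i$ is the class of $\sum_ic_ih_a(u_i)$, which lies in $I$. By Theorem \ref{thm:unipotent}, it also vanishes for $a=0$. This says that $I$ contains the nonzero scalar $\sum_ic_i$.
\end{proof}

\subsection{Reductive groups}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}(a)]
If $\bG$ has no proper parabolic $k$-subgroup, then $\St(\bG;\F)$ is one-dimensional, so assume that it has one. Let $\bU$ be the unipotent radical of a minimal parabolic $k$-subgroup containing a maximal split torus $\bT$. By \cite[Th\'eor\`eme 7.2]{BT}, the non-multipliable relative roots form the root system of a split reductive subgroup of $\bG$ containing $\bT$. Each of its coroots $\alpha^\vee$ factors through a homomorphism $\SL_2\to\bG$ that takes elementary matrices into root groups. Hence $\alpha^\vee(k^\times)\subset\bG(k)^+$.

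Let $\lambda$ be the sum of these positive coroots. It has positive weights on the Lie algebra of $\bU$. Embed $\bG$ in some $\GL_n$ so that $\lambda$ is diagonal with weakly decreasing weights. For $u\in\bU(k)$ we then have
\begin{equation}\label{eq:contract}
\lambda(t)u\lambda(t)^{-1}=1+\sum_{j\geq1}t^jX_j,
\end{equation}
where the sum is finite and the $X_j$ are strictly upper triangular. By Proposition \ref{prop:poly} with $A=k$, the group $\bU(k)$ is $\lambda(k^\times)$-rigid. Since $\bG(k)^+$ is transitive on chambers, Proposition \ref{prop:reduce} applies to it.
\end{proof}

\subsection{Classical groups in characteristic 0}

\begin{proposition}\label{prop:classical}
Theorem \ref{thm:moufang} holds for the buildings in Theorem \textup{\ref{thm:classification}(c)}.
\end{proposition}

\begin{proof}
We construct a homomorphism $\lambda$ from $\Q^\times$ to the linear group generated by the root groups. In the projective case, an apartment is a decomposition $L_1\oplus\cdots\oplus L_n$ into lines. Let $\lambda(t)$ act on $L_i$ by $t^{n+1-2i}$. In a basis adapted to the lines it lies in $\SL_n(\Q)$, so it is a product of elementary matrices.

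In the polar case, an apartment is a decomposition
\[L_1\oplus\cdots\oplus L_n\oplus L_0\oplus L_{-n}\oplus\cdots\oplus L_{-1}\qquad(n\ge2).\]
Here the pairs of isotropic lines $L_i,L_{-i}$ span mutually orthogonal hyperbolic planes, and $L_0$ is their orthogonal complement. For nonzero indices $i\ne\pm j$, let $\SL_2(\Q)$ act on $L_i\oplus L_j$, dually on $L_{-i}\oplus L_{-j}$, and trivially on the other summands. Its elementary matrices lie in root groups. Multiplying the images of $\operatorname{diag}(t,t^{-1})$ for $(i,j)$ and $(i,-j)$ gives the isometry that is $t^{\pm2}$ on $L_{\pm i}$ and the identity elsewhere. We may therefore let $\lambda(t)$ act by $t^{\pm2(n+1-i)}$ on $L_{\pm i}$ for $1\le i\le n$, and trivially on $L_0$.

In both cases $\lambda(t)$ fixes the apartment pointwise, its weights strictly decrease along the decomposition, and $U$ consists of block upper unitriangular maps. So \eqref{eq:contract} holds, with the $X_j$ in the nilpotent ring of strictly block upper triangular maps. Apply Proposition \ref{prop:poly} with $A=\Q$, and then Proposition \ref{prop:reduce}.
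\end{proof}

\subsection{Groups of rank one}\label{sec:rankone}

Propositions \ref{prop:poly} and \ref{prop:reduce} also give irreducibility in the following cases, which are not needed later.

\begin{example}
For the Moufang set of an infinite quadratic Jordan division algebra $J$ \cite{DW}, the root group is $(J,+)$. The stabilizer of $0$ and $\infty$ contains the Hua maps $h_t$, and these are the quadratic operators of $J$. Take $A=J$, and take $E=J$ with zero multiplication.
\end{example}

\begin{example}
Consider a Suzuki or Ree group, with its full diagonal torus, over an infinite field $k$ with a Tits endomorphism $\theta$. In the standard projective representation of dimension $4$ or $7$, the torus is parametrized by $t\in k^\times$ so that each ratio of consecutive diagonal entries is $t$ or $t^\theta$. Both are additive in $t$, so we can take $A=k$.
\end{example}

\section{Rigidity II: root groups and characteristic \texorpdfstring{$p$}{p}}\label{sec:charp}

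We now finish the proof of Theorem \ref{thm:moufang}. Let $\Delta$ be as in that theorem, and fix a chamber $C$ in an apartment $\Sigma$. Let $H$ be the pointwise stabilizer of $\Sigma$ in $G^+$. It normalizes the root group of every root of $\Sigma$.

\subsection{Reflections as commutators}

Let $\alpha$ and $\beta$ be simple roots that are joined in the Coxeter diagram, so $s_\alpha s_\beta$ has order $n\ge3$. Going around the corresponding rank $2$ residue of $\Sigma$, we leave in turn the roots
\[\beta_1=\alpha,\quad\beta_2=s_\alpha\beta,\quad\dots,\quad\beta_n=\beta,\quad\beta_{n+1}=-\alpha.\]
Put $X_i=U_{\beta_i}$ and $X_{[i,j]}=X_i\cdots X_j$. By (M1), applied at $C$ and at $s_\alpha C$, the commutator relations hold for $X_1,\dots,X_n$ and for $X_2,\dots,X_{n+1}$. Let $V=X_{[2,n]}$. These relations have the following consequences.
\begin{itemize}
\item The subgroup $X_{[3,n]}$ is normal in $V$, so the projection $\kappa\colon V\to X_2$ is a homomorphism. It kills $X_n$, since $n\geq3$.
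\item The group $X_{n+1}$ normalizes $V$ and centralizes $X_n$. Moreover, $\kappa$ is invariant under conjugation by $X_{n+1}$, because $[X_i,X_{n+1}]\subset X_{[3,n]}$ for $2\le i\le n$.
\item The group $X_1$ acts unipotently on $V$ by conjugation. Indeed, for $2\le j\le n$ the subgroup $X_{[2,j-1]}$ is normal in $X_{[1,j]}$, and $X_1$ commutes with $X_j$ modulo this subgroup.
\end{itemize}
The next identity is standard; compare \cite[(6.4)]{TW}.

\begin{lemma}\label{lem:mu}
For $1\ne t\in U_\alpha$ and $b\in U_\beta$, we have $\kappa(tbt^{-1})=\mu(t)b\mu(t)^{-1}$.
\end{lemma}

\begin{proof}
By (M2), we can write $t=u\mu(t)u'$ with $u,u'\in X_{n+1}$. Since $u'$ commutes with $b$, the element $tbt^{-1}$ is the conjugate by $u$ of $\mu(t)b\mu(t)^{-1}\in X_2$. Now apply $\kappa$.
\end{proof}

\subsection{Root groups are rigid}

\begin{proposition}\label{prop:root}
For every root $\gamma$ of $\Sigma$, the group $U_\gamma$ is $H$-rigid over every field.
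\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be as above. We first show that if $U_\alpha$ is infinite, then $U_\beta$ is $H$-rigid. Fix $1\neq t_0\in U_\alpha$, and define a homomorphism
\[\phi\colon V\to U_\beta,\qquad\phi(v)=\mu(t_0)^{-1}\kappa(v)\mu(t_0).\]
For $1\neq t\in U_\alpha$, the element $h_t=\mu(t_0)^{-1}\mu(t)$ lies in $H$. By Lemma \ref{lem:mu}, for $b\in U_\beta$ we have
\[\phi(tbt^{-1})=\begin{cases}h_tbh_t^{-1}&\text{if }t\ne1,\\1&\text{if }t=1.\end{cases}\]
Let $I\subset\F[U_\beta]$ be an $H$-stable left ideal containing $\sum_ic_ib_i$, where $\sum_ic_i\ne0$. Let $V$ act on $M=\F[U_\beta]/I$ through $\phi$, and let $m_i$ be the class of $c_i$. Then $\sum_i(tb_it^{-1})\cdot m_i=0$ for all $t\ne1$ in $U_\alpha$. By Theorem \ref{thm:unipotent}, this also holds for $t=1$. Thus $\sum_ic_i\in I$, and $I=\F[U_\beta]$.

It follows that $U_\beta$ is infinite as well. Otherwise the sum of its elements would span a proper $H$-stable ideal of $\Q[U_\beta]$ with nonzero augmentation.

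Since $\Delta$ is infinite, some panel lies in infinitely many chambers, so some simple root group is infinite. The Coxeter diagram is connected, so all simple root groups are infinite. Each vertex of the diagram has a neighbor, so they are all rigid. Finally, by (M2) every $U_\gamma$ is conjugate to a simple root group by an element normalizing $H$.
\end{proof}

\subsection{Extensions}

\begin{lemma}\label{lem:extension}
Let $H$ act on a group $U$, and let $V$ be an $H$-stable normal subgroup that is a locally finite $p$-group. Suppose $\Char(\F)\ne p$. If $V$ and $U/V$ are $H$-rigid over $\F$, then so is $U$.
\end{lemma}

\begin{proof}
Let $I\subset\F[U]$ be an $H$-stable left ideal with $\epsilon(I)\ne0$. It maps onto $\F[U/V]$, so
\[1\in I+\sum_{i=1}^n(v_i-1)\F[U]\qquad\text{for some }v_1,\dots,v_n\in V.\]
The $v_i$ generate a finite $p$-group $P$. Multiplying on the left by $e=\sum_{v\in P}v$, we get $e\in I$. Since $\epsilon(e)=|P|\neq0$, the rigidity of $V$ shows that $I\cap\F[V]$ contains $1$.
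\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:moufang}]
Cases (b) and (c) of Theorem \ref{thm:classification} are covered by Theorem \ref{thm:subgroups}(a) and Proposition \ref{prop:classical}. So suppose that the root groups are nilpotent $p$-groups. By Proposition \ref{prop:reduce}, it suffices to show that the group $U$ of (M1) is $H$-rigid. Each $U_{[1,j-1]}$ is an $H$-stable normal subgroup of $U_{[1,j]}$ with quotient $U_j$. In particular, $U$ is a locally finite $p$-group.

If $\Char(\F)\ne p$, then $U_{[1,j]}$ is rigid for all $j$ by Proposition \ref{prop:root}, Lemma \ref{lem:extension}, and induction. If $\Char(\F)=p$, we argue as in \cite[\S4]{PS}. The group algebra of a finite $p$-group over $\F$ is local, so every element of $\F[U]$ with nonzero augmentation is a unit.
\end{proof}

\section{Non-split BN-pairs}\label{sec:nonsplit}

In this section we prove Theorem \ref{thm:nonsplit}. We repeatedly glue copies of a building along apartments in the pattern of a tree. The gluing is generic, so the copies overlap very little. As a result, there is little cancellation among the translates of a cycle.

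\subsection{Semilinear actions}

Let $\bG$ be a nontrivial connected semisimple group over $\bbC$, with a Borel subgroup $\bB$ and a maximal torus $\bT\subset\bB$. All schemes, products, and morphisms in this section are over $\bbC$. For a field $K\supset\bbC$, let $\Delta(K)$ be the building of $\bG$ over $K$. Put $Y_K=\bG\times\Spec K$, with $\bG$ acting by left multiplication.

The $K$-points of a $\bG$-variety $Z$ are the same as the $\bG$-equivariant morphisms $Y_K\to Z$. Taking for $Z$ the partial flag varieties, we see that the $\bG$-equivariant automorphisms of $Y_K$ act on $\Delta(K)$, by $\gamma\cdot f=f\circ\gamma^{-1}$. These automorphisms form a semidirect product of $\bG(K)$ and $\Aut(K/\bbC)$.

A \emph{marked apartment} is an apartment with a chosen chamber. The marked apartments of $\Delta(K)$ are the equivariant morphisms $a\colon Y_K\to\bG/\bT$, and $\bG(K)$ permutes them transitively. The chambers of $a$ are its composites with the maps $g\bT\mapsto gw\bB$ for $w\in W$.

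\subsection{Sparse stages}

A \emph{stage} $(K,\Gamma)$ consists of an algebraically closed field $K\supset\bbC$ with $|K|=|\bbC|$, a free group $\Gamma$ with $|\Gamma|\le|\bbC|$, and an action of $\Gamma$ on $Y_K$ commuting with $\bG$. A stage $(K',\Gamma')$ \emph{extends} it if $K\subset K'$, the group $\Gamma$ is a free factor of $\Gamma'$, and $Y_{K'}\to Y_K$ is $\Gamma$-equivariant. The inclusion $\Delta(K)\subset\Delta(K')$ is then $\Gamma$-equivariant.

An apartment of $\Delta(\bbC)$ shares no chamber with a general translate of itself. Let $x$ be the sum of the classes of two such apartments. Call a stage \emph{sparse} if, for every field $\F$, every nonzero element of $\F[\Gamma]x$ has at least $2|W|$ chambers in its support. The stage $(\bbC,1)$ is sparse.

\begin{proposition}\label{prop:stage}
Every sparse stage $(K,\Gamma)$ has a sparse extension $(K',\Gamma')$ such that all marked apartments of $\Delta(K)$ lie in one $\Gamma'$-orbit.
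\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Fix a marked apartment $a_0$ of $\Delta(K)$. Obtain $\Gamma'$ from $\Gamma$ by adjoining a free generator $\tau_a$ for each marked apartment $a$ of $\Delta(K)$. The Bass--Serre tree $\cT$ has vertex set $\Gamma'/\Gamma$, and for each pair $(\gamma,a)$ it has an edge joining $\gamma\Gamma$ to $\gamma\tau_a\Gamma$. Let $Y$ be the affine scheme of families $(y_\gamma)_{\gamma\in\Gamma'}$ of points of $Y_K$ such that
\begin{equation}\label{eq:glue}
y_{\gamma\eta}=\eta^{-1}y_\gamma\quad(\eta\in\Gamma)\qquad\text{and}\qquad a(y_\gamma)=a_0(y_{\gamma\tau_a}).
\end{equation}
Thus $Y$ is built from one copy of $Y_K$ for each vertex of $\cT$, with one equation in $\bG/\bT$ for each edge. Each subtree $\cS$ similarly defines a scheme $Y_\cS$. The group $\bG$ acts diagonally on $Y$, and this commutes with the action $(\gamma_1y)_\gamma=y_{\gamma_1^{-1}\gamma}$ of $\Gamma'$.

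The scheme $Y$ is integral. Indeed, attaching a leaf to a finite subtree $\cS$ replaces $Y_\cS$ by $Y_\cS\times_{\bG/\bT}Y_K$, where $Y_K\to\bG/\bT$ is a marked apartment. After an automorphism of $Y_K$, this map is $(g,z)\mapsto g\bT$. So the new scheme is
\[(Y_\cS\times_{\bG/\bT}\bG)\times\Spec K.\]
It is faithfully flat over $Y_\cS$. It is integral if $Y_\cS$ is, since $\bG\to\bG/\bT$ is a Zariski locally trivial $\bT$-bundle and $\bbC$ is algebraically closed. Hence the coordinate ring of $Y$ is a directed union of domains.

The projection $y\mapsto y_1$ is equivariant for $\bG$ and $\Gamma$. It identifies $Y$ with $\bG\times X$, where $X$ is the preimage of $\{1\}\times\Spec K$. Let $K_0\supset K$ be the function field of the integral scheme $X$, and let $K'$ be an algebraic closure of $K_0$. The action of $\Gamma'$ on $Y$ induces one on $Y_{K_0}$. We lift it to $Y_{K'}$ by lifting each free generator. Then $(K',\Gamma')$ is a stage extending $(K,\Gamma)$.

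For a simplex or marked apartment $f$ of $\Delta(K)$, the translate $\gamma\cdot f$ is given by $y\mapsto f(y_\gamma)$. So \eqref{eq:glue} says that $\tau_a\cdot a_0=a$ for all $a$.

\emph{Step 2: overlaps.} For a vertex $v=\gamma\Gamma$, put $\Delta_v=\gamma\Delta(K)\subset\Delta(K')$. For an edge $e=(\gamma,a)$, let $\Sigma_e$ be the apartment of $\gamma\cdot a$. We claim that if $e$ separates $v$ from $v'$, then every chamber of $\Delta_v\cap\Delta_{v'}$ lies in $\Sigma_e$.

Removing $e$ leaves subtrees $\cS\ni v$ and $\cS'\ni v'$, and $Y=Y_\cS\times_{\bG/\bT}Y_{\cS'}$. A common chamber is given by equivariant morphisms $f\colon Y_\cS\to\bG/\bB$ and $f'\colon Y_{\cS'}\to\bG/\bB$ that agree on $Y_{K'}$. Since $Y_{K'}\to Y$ is dominant and $Y$ is integral, they agree on $Y$.

Let $Z$ and $Z'$ be the sets of $K'$-points of $Y_\cS$ and $Y_{\cS'}$ above the base point of $\bG/\bT$. They are nonempty and stable under $\bT(K')$, and $f(z)=f'(z')$ for all $(z,z')\in Z\times Z'$. So $f$ is constant on $Z$, and its value is fixed by $\bT(K')$. This value is therefore $w\bB$ for some $w\in W$. By equivariance, $f$ agrees on all $K'$-points with the map $Y_\cS\to\bG/\bT$ followed by $g\bT\mapsto gw\bB$. This proves the claim.

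\emph{Step 3: counting.} A nonzero element of $\F[\Gamma']x$ has the form $\sum_{v\in P}x_v$, where $P$ is a set of $n\ge1$ vertices and $0\ne x_v\in\gamma\F[\Gamma]x$ for $v=\gamma\Gamma$. Each $x_v$ is supported in $\Delta_v$, on at least $2|W|$ chambers.

Let $d_v$ be the degree of $v$ in the subtree spanned by $P$. In a finite tree the numbers $d_v-2$ sum to $-2$, and here the vertices outside $P$ have degree at least $2$. So $\sum_{v\in P}d_v\le2n-2$. By Step 2, at most $d_v|W|$ chambers in the support of $x_v$ occur in the support of another summand. The size of the support of the sum is therefore at least
\[2|W|n-(2n-2)|W|=2|W|.\qedhere\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:nonsplit}]
Starting from $(\bbC,1)$, apply Proposition \ref{prop:stage} repeatedly. Let $K$ and $\Gamma$ be the unions of the resulting sequences of fields and groups. Then $\Gamma$ is free and acts strongly transitively on $\Delta(K)$. The subrepresentation $\F[\Gamma]x$ is nonzero. It contains no apartment class, since an apartment has only $|W|$ chambers.

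Finally, $K$ is algebraically closed of characteristic $0$ and has the cardinality of $\bbC$, so it is abstractly isomorphic to $\bbC$. As $\bG$ can be defined over $\Q$, we have $\Delta(K)\cong\Delta(\bbC)$.
\end{proof}

\section{Irreducible subgroups}\label{sec:subgroups}

In this section we prove Theorem \ref{thm:subgroups}(b). The field $k$ is algebraically closed, and we identify algebraic groups with their $k$-points. The structure theory we use is in \cite{Borel,Humphreys}.

Let $G$ be adjoint semisimple of rank $r\ge1$, with Borel subgroup $B=TU$ and projection $\pi\colon B\to T$. The chambers are the points of $G/B$. Let $C$ be the base point, and let $C^-$ be the chamber opposite to it in the apartment of $T$. For each positive root $\alpha$, a homomorphism $\SL_2\to G$ gives parametrizations $x_{\pm\alpha}\colon k\to U_{\pm\alpha}$ and the coroot $\alpha^\vee$. Throughout, $\Gamma\subset G$ is a subgroup that acts irreducibly on $\St=\St(G;\F)$.

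\subsection{Transitivity}

\begin{lemma}\label{lem:cycle}
Let $U'\subset U$ be a subgroup with $U'\cap U_\alpha$ infinite for every simple root $\alpha$. If the set $U'C^-$ is the union of two subsets, then one of them supports a nonzero cycle.
\end{lemma}

\begin{proof}
Let $S\subset U'$ be a finite set containing $4r+1$ elements of each simple $U_\alpha$. Since $U'$ is nilpotent, it is amenable, so it has a finite nonempty subset $X$ with $|XS|\le2|X|$. Each coset $uU_\alpha$ that meets $X$ contains at least $4r+1$ elements of $XS$. So there are at most $2|X|/(4r+1)$ such cosets.

Each of the $r$ panels of $C^-$ is fixed by a simple $U_\alpha$. The $|X|$ chambers of $XC^-$ therefore have fewer than $|X|/2$ panels in all. One of the two subsets contains at least $|X|/2$ of these chambers, and the boundary map has a nonzero kernel on their span.
\end{proof}

\begin{lemma}\label{lem:transitive}
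The group $\Gamma$ is transitive on chambers, that is, $G=\Gamma B$.
\end{lemma}

\begin{proof}
Otherwise the chambers split into two nonempty $\Gamma$-stable sets. The cycles supported on either set form a subrepresentation. Both are proper, since every chamber lies in an apartment. By Lemma \ref{lem:cycle}, one of them is nonzero.
\end{proof}

\begin{lemma}\label{lem:dense}
Every subgroup of $G$ that is transitive on chambers is Zariski dense.
\end{lemma}

\begin{proof}
The identity component $L$ of its closure is still transitive, since $G/B$ is connected. A Borel subgroup $B_L$ of $L$ has a fixed point on $G/B$. Writing $U_L$ for the unipotent part of $B_L$, we get
\[\dim U=\dim G/B\le\dim L/B_L\le\dim U_L.\]
So $U_L$ is a conjugate of $U$. By transitivity, $L$ contains all conjugates of $U$, and these generate $G$.
\end{proof}

Proper transitive subgroups do exist: there are the compact real forms when $k=\bbC$, and the groups of points over valuation rings. Lemmas \ref{lem:borel} and \ref{lem:field} exclude these two kinds of behavior. From now until \S\ref{sec:finish}, assume that $G$ is simple.

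\subsection{The stabilizer of a chamber}

Put $\Lambda=\Gamma\cap B$ and $\Theta=\pi(\Lambda)$.

\begin{lemma}\label{lem:theta}
The group $\Theta$ consists of the elements of $T$ that are conjugate in $G$ to the semisimple part of an element of $\Gamma$. It is $W$-stable and Zariski dense in $T$.
\end{lemma}

\begin{proof}
The semisimple part of $b\in B$ is conjugate to $\pi(b)$. Conversely, suppose that some conjugate of $\gamma\in\Gamma$ has semisimple part $t\in T$. Its unipotent part lies in $Z_G(t)^\circ$, and can be conjugated into $U$ within that group. Thus $g^{-1}\gamma g\in tU$ for some $g\in G$. The coset $tU$ is stable under conjugation by $B$, and $G=\Gamma B$, so we can take $g\in\Gamma$. Hence $t\in\Theta$.

This description shows that $\Theta$ is $W$-stable. It also shows that $\Theta$ and $\Gamma$ have the same image under the adjoint quotient $G\to T/W$. That image is dense by Lemma \ref{lem:dense}, so $\Theta$ is dense in $T$.
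\end{proof}

\begin{lemma}\label{lem:borel}
The group $\Lambda$ is Zariski dense in $B$.
\end{lemma}

\begin{proof}
The closure $\overline\Lambda$ maps onto $B/U$, so it contains a maximal torus of $B$, which we may take to be $T$. A closed $T$-stable subgroup of $U$ is the product of the root groups it contains \cite[\S28.1]{Humphreys}. This applies to $\overline\Lambda\cap U$. As $k$ is infinite, the simple root groups generate $U$. So if $\overline\Lambda\ne B$, then $\overline\Lambda$ omits some simple $U_\alpha$, and hence fixes the chamber $s_\alpha C$.

In that case, $(\gamma C)^*=\gamma s_\alpha C$ for $\gamma\in\Gamma$ defines a $\Gamma$-equivariant map on chambers. It takes each chamber $D$ to another chamber having the same panel of type $\alpha$. Choose $\lambda\in\Lambda$ such that no root is trivial on $\pi(\lambda)$. Then $\lambda$ is conjugate to $\pi(\lambda)$, and its fixed chambers are exactly those of one apartment $\Sigma'$. If $D\in\Sigma'$, then $\lambda$ fixes $D^*$, so $D^*$ is the unique $\alpha$-neighbor of $D$ in $\Sigma'$. Thus $D^{**}=D$ for $D\in\Sigma'$, and by transitivity for all $D$.

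It follows that the subrepresentation
\[\{x\in\St:x(D^*)=-x(D)\text{ for all chambers }D\}\]
contains $[\Sigma']$. It does not contain the class of an apartment through $C$ and a third chamber on the common panel of $C$ and $C^*$. This contradicts irreducibility.
\end{proof}

\subsection{Finding a root element}

\begin{lemma}\label{lem:rootelement}
There are a positive root $\delta$ with $U_\delta$ central in $U$ and a nonzero $a\in k$ such that $x_\delta(a)\in\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:borel}, the group $\Gamma\cap U\supset[\Lambda,\Lambda]$ is dense in $[B,B]=U$. It is nilpotent, so it has a nontrivial center, and by density this lies in the center $Z(U)$. The group $Z(U)$ is closed and $T$-stable, so it is a direct product of root groups. Choose $1\ne z\in\Gamma\cap Z(U)$ with as few nontrivial coordinates as possible. Suppose that two distinct roots $\delta$ and $\delta'$ occur in $z$.

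Fix a root $\alpha_0$. The group $\Xi=\alpha_0(\Theta)$ is infinite, and it equals $\alpha(\Theta)$ for every $\alpha\in W\alpha_0$. For $t\in\Theta$ we have $\alpha^\vee(\alpha(t))=t\,s_\alpha(t)^{-1}\in\Theta$. So $\eta(\Xi)\subset\Theta$ for each cocharacter $\eta$ in the lattice spanned by $W\alpha_0^\vee$. This lattice has full rank, because $G$ is simple.

The roots $\delta$ and $\delta'$ are not proportional, so we can choose $\eta$ in this lattice with $\langle\delta,\eta\rangle=0\ne\langle\delta',\eta\rangle$. We can then choose $t\in\eta(\Xi)$ with $\delta(t)=1\ne\delta'(t)$. The group $\Lambda$ acts on $Z(U)$ through $\pi$, so $tzt^{-1}z^{-1}\in\Gamma\cap Z(U)$. This element is nontrivial and has fewer nontrivial coordinates than $z$, a contradiction.
\end{proof}

\subsection{The ring of multipliers}

Fix $z=x_\delta(a)\in\Gamma$ as in Lemma \ref{lem:rootelement}, and let $R$ be the subring of $k$ generated by $\delta(\Theta)$. We will show that $R=k$.

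The root $\delta$ is dominant, since it is the weight of a $B$-stable line in the Lie algebra of $G$. So the longest element of $W$ takes $\delta$ to $-\delta$. Let $n_0\in G$ represent that element. Let $\rho\colon G\to\GL_n(k)$ be the irreducible rational representation of highest weight $\delta$. We use a basis of weight vectors in which $e_1$ has weight $\delta$ and $e_n=\rho(n_0)e_1$. By Lemma \ref{lem:dense} and Burnside's theorem, $\rho(\Gamma)$ spans $\Mat_n(k)$.

\begin{lemma}\label{lem:field}
The ring $R$ is a field.
\end{lemma}

\begin{proof}
Otherwise $R$ lies in a valuation ring $\cO$ of $k$ with maximal ideal $\fm\ne0$. Then $\delta(\Theta)\subset\cO^\times$. The $W$-conjugates of $\delta$ span a subgroup of finite index in the character group of $T$, so every character maps $\Theta$ into $\cO^\times$. By Lemma \ref{lem:theta}, all elements of $\rho(\Gamma)$ have trace in $\cO$.

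Choose a basis $\rho(\gamma_i)$ of $\Mat_n(k)$ with $\gamma_i\in\Gamma$. In the dual basis for the trace form, the coordinates of $\rho(\gamma)$ are the numbers $\tr\rho(\gamma\gamma_i)\in\cO$. Hence $c\rho(\Gamma)\subset\Mat_n(\cO)$ for some nonzero $c\in\cO$. Consider the subgroup
\[\cK=\{g\in G:\rho(\gamma g\gamma^{-1})\in1+\Mat_n(\fm)\text{ for all }\gamma\in\Gamma\}.\]
It is normalized by $\Gamma$, and it contains every $g$ with $\rho(g)\in1+c^2\Mat_n(\fm)$. In particular, it contains $x_\alpha(s)$ whenever $s$ lies in a sufficiently small nonzero ideal of $\cO$.

The cycles supported on a single $\cK$-orbit span a subrepresentation of $\Gamma$. It is nonzero by Lemma \ref{lem:cycle} applied to $\cK\cap U$, so it is all of $\St$. Thus the restriction of any cycle to a $\cK$-orbit is again a cycle. Applying this to apartment classes, we see that each apartment lies in one orbit. Any two chambers lie in a common apartment, so $G=\cK B$. The $e_1$-coordinate of $\rho(g)e_1$ is therefore nonzero for all $g\in G$. This is false for $g=n_0$.
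\end{proof}

\begin{lemma}\label{lem:all}
We have $R=k$.
\end{lemma}

\begin{proof}
Let $f(g)$ be the $e_n$-coordinate of $\rho(g)e_1$, and extend $\delta$ to $B$ through $\pi$. For $u\in U$ and $b\in B$, we have $f(gb)=f(g)\delta(b)$ and $f(un_0b)=\delta(b)$. Write $n_0x_\delta(s)n_0^{-1}=x_{-\delta}(\nu s)$, where $\nu\in k^\times$. Put $q=2$ if $\Char(k)=2$, and $q=1$ otherwise.

Let $\gamma=un_0b$ be an element of $\Gamma$ in the big cell $Un_0B$. Since $u$ commutes with $z$, the group $\Gamma$ contains the two elements
\[z^{\pm1}\gamma z\gamma^{-1}=u\,x_\delta(\pm a)\,x_{-\delta}(\nu af(\gamma))\,u^{-1}.\]
They are conjugate to images of matrices in $\SL_2(k)$ of trace $2\pm y$, where $y=\nu a^2f(\gamma)$. If $s$ is an eigenvalue of one of these matrices, then $\delta^\vee(s)\in\Theta$ by Lemma \ref{lem:theta}. So $s^2$ and $s^{-2}$ lie in $R$, and hence so does $(s+s^{-1})^2$. Thus $(2+y)^2$ and $(2-y)^2$ lie in the field $R$, which gives $y^q\in R$.

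For $\gamma_1\in\Gamma$, consider the regular function $gB\mapsto(f(\gamma_1g)/f(g))^q$ on the dense open subset of $G/B$ where $g$ and $\gamma_1g$ both lie in the big cell. Every coset $gB$ has a representative in $\Gamma$, so all values of this function lie in $R$.

Suppose this function were constant for every $\gamma_1$. Since $\rho(\Gamma)$ spans $\Mat_n(k)$, every coordinate of $\rho(g)e_1$ would then be a constant multiple of $f(g)$. This fails for the first coordinate at $g=1$. So for some $\gamma_1$ the function is nonconstant, and its image is cofinite in $k$. A cofinite subfield of $k$ equals $k$.
\end{proof}

\subsection{Conclusion}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}(b)]
First let $G$ be simple and adjoint. The set $\{s:x_\delta(s)\in\Gamma\}$ is a nonzero additive group stable under $\delta(\Theta)$. By Lemma \ref{lem:all} it is $k$, so $U_\delta\subset\Gamma$. Since $B$ normalizes $U_\delta$ and $G=\Gamma B$, the group $\Gamma$ contains every conjugate of $U_\delta$. The abstract group $G$ is simple, so $\Gamma=G$.

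Next let $G=G_1\times\cdots\times G_m$ be a product of simple adjoint groups. Then $\St$ is the tensor product of the representations $\St(G_i;\F)$. So the projection of $\Gamma$ to $G_i$ acts irreducibly on $\St(G_i;\F)$, and hence equals $G_i$.

Suppose that $\Gamma$ does not map onto $G_i\times G_j$ for some $i\neq j$. By Goursat's lemma, its image is the graph of an abstract isomorphism $\psi\colon G_i\to G_j$. Let $B_i$ be a Borel subgroup of $G_i$. By Lemma \ref{lem:transitive}, the solvable group $\psi(B_i)$ is transitive on the chambers of $G_j$, which contradicts Lemma \ref{lem:dense}. So $\Gamma$ maps onto every pair of factors. The $G_i$ are perfect, so taking iterated commutators shows that $\Gamma$ contains each $G_i$. Thus $\Gamma=G$.

Finally, let $\bG$ be reductive. There is nothing to prove for a torus. Otherwise, we have shown that $\Gamma$ maps onto the adjoint group. So $\Gamma$ and the center together generate $\bG(k)$, and
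\[\Gamma\supset[\Gamma,\Gamma]=[\bG(k),\bG(k)]=\bG(k)^+.\qedhere\]
\end{proof}

\end{document}
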